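\documentclass[11pt]{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{tikz}

\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{A Short Proof of Inapproximability for TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Lampis proved that the metric Traveling Salesman Problem is NP-hard to
approximate within any factor below $\frac{92.3}{91.8}\approx\frac{185}{184}$.
We give a short proof of this theorem, with the slightly larger constant
$\frac{184}{183}$. The reduction uses two gadgets: a pair of vertices, and a
clique on three or four vertices. The only outside result we need is H\aa
stad's theorem on linear equations. In particular, our amplifier is analyzed
from scratch, by one elementary union bound.
\end{abstract}

\section{Introduction}

How well the metric Traveling Salesman Problem (TSP) can be approximated is one
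of the oldest open questions on approximation algorithms. The ratio
$\frac{3}{2}$ of Christofides \cite{Chr} stood for over forty years, until
Karlin, Klein and Oveis Gharan lowered it by a very small constant \cite{KKO}.

On the hardness side, Papadimitriou and Yannakakis \cite{PY} showed that the
problem is MAXSNP-hard, and Engebretsen \cite{Eng} gave the first explicit
threshold. Papadimitriou and Vempala \cite{PV} reached $\frac{220}{219}$, and
Lampis \cite{Lam} reached $\frac{92.3}{91.8}$ with a more modular proof. His
approach was developed by Karpinski, Lampis and Schmied \cite{KLS}
($\frac{123}{122}$), by Chleb\'ik and Chleb\'ikov\'a \cite{CC19}
($\frac{117}{116}$), and by Nagda, Raghavan and Thakurta \cite{NRT}, whose
$\frac{111}{110}$ is the best bound we know of.

The proofs in this line have two laborious parts. One is an amplifier, a sparse
graph that keeps the occurrences of a variable consistent. The proof of
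\cite{Lam} quotes an amplifier theorem of Berman and Karpinski \cite{BK03},
while \cite{KLS} builds on the probabilistic analysis of their wheel amplifiers
\cite{BK01}. The other part is the treatment of tours that misuse the gadgets.
In \cite{Lam} this takes a detour through \textsc{1-in-3-SAT}, several exchange
arguments and a randomized rounding with credits. In \cite{KLS} it requires the
analysis of an equation gadget on eleven vertices, and the equation gadget of
\cite{NRT} was found and verified by computer.

\textbf{Overview}: Our aim is to make both parts easy while keeping the full
strength of Lampis's theorem. We do not compete with the later constants. Three
choices make this possible.

First, we put the Boolean values on the \emph{edges} of the amplifier and the
constraints on its \emph{vertices}. Each vertex becomes a two-vertex gadget,
which a tour can misuse in three ways, each at an extra cost of at least one.
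The amplifier property is stated directly in terms of the number of misused
gadgets. Hence we never repair a tour or round it at random.

Second, since the values sit on edges, an equation only has to test the parity
of three edges that enter it. A small clique does this.

Third, we charge only $\frac{1}{5}$ for a violated equation. A weak amplifier,
which may lose five occurrences per misused gadget, is then enough, and crude
binomial estimates show that it exists. The gadgets are cheap enough to make up
for the smaller gap.

Several ingredients are borrowed. Forced edges, terminals tied to a central
vertex, the two-vertex gadget (with other weights) and the charge of two for
each extra component all appear in \cite{Lam}. Threading such gadgets on a long
cycle and accounting for cost by half-edges come from \cite{KLS}, the work
closest to ours. Our amplifier is a relative of the wheels of \cite{BK01}, from
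which we take the words contact and checker, and its analysis is a first-moment
count in the style of Pinsker \cite{Pin} and Bollob\'as \cite{Bol}. Weights are
used to tune amplifiers in \cite{CC19}, and cliques are familiar parity gadgets
in matching theory.

We prove the following theorem. Since
$\frac{184}{183}>\frac{184.6}{183.6}=\frac{92.3}{91.8}$, it implies the main
theorem of \cite{Lam}.

\begin{theorem}\label{thm:main}
Unless P=NP, for every $\epsilon>0$ metric TSP cannot be approximated within
$\frac{184}{183}-\epsilon$ in polynomial time.
\end{theorem}

\section{Preliminaries}

Graphs are undirected, have positive edge weights and may have parallel edges.
A \emph{tour} of a connected graph $G$ is a multi-set of edges that connects
all vertices and gives every vertex even degree. Its cost is its total weight,
counted with multiplicity. By Euler's theorem and shortcutting, the minimum
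cost $\OPT(G)$ of a tour equals the TSP optimum in the shortest-path metric of
$G$.

\subsection{Forced edges}

We will declare some edges \emph{forced}. A tour of a graph with forced edges
must use each of them at least once, and $\OPT(G)$ then refers to such tours.
This requirement can be removed at a negligible price, as in \cite{Lam}.

\begin{lemma}\label{lem:forced}
Let $p\ge 3$, and let $G_p$ arise from $G$ by replacing each forced edge, of
weight $w$, with a path of $p$ unforced edges of weight $w/p$. Then
\[
(1-2/p)\,\OPT(G)\le\OPT(G_p)\le\OPT(G).
\]
\end{lemma}

\begin{proof}
A tour of $G$ gives a tour of $G_p$ of the same cost. Conversely, take a tour
of $G_p$. The multiplicities along one of the new paths all have the same
parity, and by connectivity at most one of them is zero. If one is zero, raise
it to two. Now replace each path by its forced edge, used with the smallest
multiplicity found on the path. The result is a tour of $G$. The cost has grown
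by at most $2/p$ times the total weight of the forced edges, and that weight is
at most $\OPT(G)$. \qed
\end{proof}

\section{The Intermediate CSP}

We start from systems of equations $x+y+z=b \pmod 2$ with $b\in\{0,1\}$. We use
H\aa stad's theorem in the same bounded-occurrence form as \cite{Lam,KLS} (see
also \cite[Theorem 2]{CC03}).

\begin{theorem}[\cite{Has}]\label{thm:hastad}
For every $\delta\in(0,\frac14)$ there is a constant $B$ for which the
following is NP-hard. Given $m$ such equations, with no variable occurring more
than $B$ times, distinguish the case that some assignment violates at most
$\delta m$ of them from the case that every assignment violates at least
$(\frac12-\delta)m$.
\end{theorem}

\subsection{The Amplifier}

Each variable will be replaced by a small constraint system whose unknowns are
the edges of a graph. Let $d$ be even and $N=3d/2$. An \emph{amplifier of size
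$d$} has $N$ nodes $g_1,\ldots,g_N$, called \emph{switches}. The first $d$ are
\emph{contacts} and the other $d/2$ are \emph{checkers}. There are three kinds
of edges:
\begin{itemize}
\item the \emph{chain edges} $c_0,\ldots,c_N$, where $c_{i-1}$ and $c_i$ meet
at $g_i$, and $c_0$ and $c_N$ each have one loose end;
\item $d$ \emph{outputs}, one at each contact, each with one loose end;
\item $d$ \emph{links} between contacts and checkers, one at each contact and
two at each checker.
\end{itemize}
Thus every switch has two chain edges and two other edges, and only the links
remain to be chosen.

A \emph{labeling} gives a bit to every edge so that the four bits at each
switch have an even sum. A switch is \emph{good} if its four bits are equal.
Otherwise it sees two zeros and two ones, and is \emph{bad}.

\begin{lemma}\label{lem:amp}
There is a $d_0$ such that for every even $d\ge d_0$ the links can be chosen
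with the following property. In any labeling, if $\beta$ switches are bad, then
all but at most $5\beta$ outputs carry the same bit.
\end{lemma}

\begin{proof}
Give each contact one half-link and each checker two. Form the links by joining
the $d$ contact halves to the $d$ checker halves through a uniformly random
bijection.

A \emph{pattern} gives bits to the chain edges, outputs and half-links, with an
even sum at each switch. The set of patterns does not depend on the bijection.
A pattern \emph{survives} if joined halves always carry equal bits, so the
labelings are exactly the surviving patterns. Let $t$ denote the number of
contact halves that carry $1$, and $\beta$ the number of bad switches. Call a
pattern \emph{dangerous} if $1\le t\le d/2$ and $\beta<t/4$. We show that for
some bijection no dangerous pattern survives.

A pattern is determined by the bit on $c_0$, the set of bad switches, and, for
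each bad $g_i$, which one of its other three edges agrees with $c_{i-1}$.
Indeed, these data let us fill in all bits at $g_1,g_2,\ldots$ in turn. Fix $t$
and put $z=t/(18d)<1$, so that $3zN=t/4$. The number of dangerous patterns with
this $t$ is at most
\[
2\sum_{\beta<t/4}\binom{N}{\beta}3^\beta
\le 2z^{-t/4}(1+3z)^N
\le 2(e/z)^{t/4}
\le 2\Bigl(\frac{64d}{t}\Bigr)^{t/4}.
\]
Such a pattern survives only if the bijection maps a given set of $t$ halves
onto another given set. This has probability at most $1/\binom{d}{t}$, and
since $d\ge 2t$,
\[
\binom{d}{t}=\binom{2t}{t}\prod_{i=0}^{t-1}\frac{d-i}{2t-i}
\ge\frac{4^t}{2t+1}\Bigl(\frac{d}{2t}\Bigr)^t
=\frac{1}{2t+1}\Bigl(\frac{2d}{t}\Bigr)^t.
\]
The expected number of surviving dangerous patterns is therefore at most
\[
\sum_{t=1}^{d/2}(4t+2)\,2^{-t/4}\Bigl(\frac{2t}{d}\Bigr)^{3t/4}
\le d^{-3/4}\sum_{t=1}^{\infty}(4t+2)(2t)^{3/4}\,2^{-t/4}.
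\]
The last series converges, so the expectation is below $1$ for all large $d$.
Fix a bijection for which no dangerous pattern survives.

Now take any labeling. Complementing all bits preserves the set of bad
switches, so we may assume $t\le d/2$. The labeling is not dangerous, so
$t\le4\beta$. If an output carries $1$, then its contact is bad or has a link
that carries $1$. Hence at most $\beta+t\le5\beta$ outputs carry $1$. \qed
\end{proof}

\section{TSP}

\subsection{Construction}

Let $I$ be a system of $m$ equations in $n$ variables, in which each variable
$x$ occurs an even number $d(x)\ge d_0$ of times. We build a graph $G$ around a
central vertex $s$ (see Figure~\ref{fig:gadgets}). Every unforced edge will
have weight $1$.

For each equation $x+y+z=b$ we create $4-b$ vertices, called \emph{terminals},
and join every two of them by an unforced edge. Each terminal is also joined to
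$s$ by a forced edge of weight $\frac{7}{10}$. Three of the terminals are
assigned to the three occurrences in the equation, one to each.

For each variable $x$ we take an amplifier of size $d(x)$ from
Lemma~\ref{lem:amp}. Every switch is replaced by an \emph{upper} and a
\emph{lower} vertex, joined by two parallel forced edges of weight $1$. The
edges of the amplifier are unforced. Chain edges attach to upper vertices,
while links and outputs attach to lower vertices. Both loose ends of the chain
go to $s$. The $d(x)$ outputs go to the terminals assigned to the occurrences
of $x$, one to each. This defines $G$.

Note that the chain of $x$ is a cycle through $s$ and all upper vertices of
$x$. The links and outputs of $x$ form $d(x)/2$ paths, each from a terminal to
a terminal, which together cover all lower vertices of $x$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\scriptsize,
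  dot/.style={circle,fill,inner sep=1.5pt},
  term/.style={rectangle,draw,fill=white,inner sep=2.2pt}]
\foreach \i/\x/\kind in {1/0/contact,2/1.8/checker,3/3.6/contact}{
  \node[dot,label=above:\kind] (u\i) at (\x,1.3) {};
  \node[dot] (v\i) at (\x,0) {};
  \draw[dashed] (u\i) to[bend left=30] (v\i);
  \draw[dashed] (u\i) to[bend right=30] (v\i);
  \draw (\x-0.6,1.3) -- (\x+0.6,1.3);
}
\node at (-1.1,1.3) {chain};
\node[term] (a) at (-1.5,0) {};
\node[term] (t1) at (5.2,0) {};
\node[term] (t2) at (7.2,1.2) {};
\node[term] (t3) at (7.2,-1.2) {};
\node[dot,label=right:$s$] (s) at (6.5,0) {};
\draw (a) -- node[below]{output} (v1) -- node[below]{link} (v2)
  -- node[below]{link} (v3) -- node[below]{output} (t1);
\draw (t1) -- (t2) -- (t3) -- (t1);
\draw[dashed] (s) -- (t1) (s) -- (t2) (s) -- (t3);
\draw (t2) -- node[above]{output} (8.6,1.2);
\draw (t3) -- node[below]{output} (8.6,-1.2);
\end{tikzpicture}
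\caption{A checker with its two contacts, and the gadget of an equation with
$b=1$. Dashed edges are forced and squares are terminals. The three switches
need not be consecutive on the chain. For $b=0$ the clique has a fourth
terminal, which receives no output.}
\label{fig:gadgets}
\end{figure}

There are $S=\frac32\cdot 3m$ switches and $Q\le4m$ terminals. We set
\[
L=3S+\tfrac{6}{5}Q\le 13.5m+4.8m=18.3m.
\]
In both directions of the proof we distribute the cost of a tour as follows. A
switch or terminal pays for all used copies of its own forced edges. An
unforced edge that is used an odd number of times charges $\frac12$ to each of
its two ends. The intended payment is $3$ for a switch and $\frac65$ for a
terminal, which explains $L$.

\subsection{From Assignment to Tour}

\begin{lemma}\label{lem:easy}
If some assignment violates $k$ equations of $I$, then $\OPT(G)\le L+k/5+n$.
\end{lemma}

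\begin{proof}
Use every forced edge once. For each variable with value $1$ use its links and
outputs once, and for each variable with value $0$ use its chain edges once.

In the gadget of $x+y+z=b$, the number of terminals without a used output is
$4-b-(x+y+z)$, computed over the integers. It is even exactly when the equation
holds. Pair up these terminals and use the edge inside each pair. If one
terminal is left over, use its forced edge a second time.

Every vertex other than $s$ now has degree $2$ or $4$, so the degree of $s$ is
even too. Every terminal is joined to $s$. Every switch has a vertex on a used
path that leads to $s$ or to a terminal. Thus we have a tour.

Each switch pays $2+2\cdot\frac12=3$. Each terminal pays
$\frac{7}{10}+\frac12=\frac65$, except that the $k$ left-over terminals pay
$\frac75$. Finally, $s$ pays $1$ for each used chain, so at most $n$ in total.
\qed
\end{proof}

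\subsection{From Tour to Assignment}

A tour can deviate from the intended form at a switch or at a terminal. We will
see that the first costs at least $1$ extra and, by Lemma~\ref{lem:amp},
accounts for at most five violated equations. The second costs at least
$\frac15$ extra and accounts for at most one. This is the reason for the weight
$\frac{7}{10}=\frac12+\frac15$.

\begin{lemma}\label{lem:hard}
If $G$ has a tour of cost $T$, then some assignment violates at most $5(T-L)$
equations of $I$.
\end{lemma}

\begin{proof}
Call an unforced edge \emph{odd} if the tour uses it an odd number of times,
and \emph{doubled} if it uses it a positive even number of times. Call a switch
\emph{idle} if none of its four unforced edges is odd.

Delete the doubled edges from the tour one by one, each with all its copies.
Each deletion creates at most one new component. At the end every idle switch
is a component of its own, and $s$ lies in yet another. So there are at least
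as many doubled edges as idle switches. Each doubled edge costs at least $2$
and has not been charged to anyone. We may therefore charge an additional $2$
to every idle switch, and the payments still sum to at most $T$.

\emph{Switches.} The degrees of the two vertices of a switch have an even sum,
so the switch has an even number of odd edges. There are four cases.
\begin{enumerate}
\item It has two odd edges, at the same vertex. It pays at least $2+1=3$.
\item It has two odd edges, one at each vertex. For the degrees to be even, its
two forced edges must together be used an odd number of times, hence at least
three times. It pays at least $3+1=4$.
\item It has four odd edges. It pays at least $2+2=4$.
\item It is idle. It pays at least $2+2=4$.
\end{enumerate}
Give a link or output the bit $1$ if it is odd, and a chain edge the bit $1$ if
it is \emph{not} odd. All other amplifier edges get $0$. Each switch has two
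chain edges, so its bits have an even sum, and we have a labeling of every
amplifier. A switch is good precisely in the first case. Thus good switches pay
at least $3$ and bad ones at least $4$.

\emph{Terminals.} Call a terminal \emph{broken} if its forced edge is used an
even number of times. A broken terminal pays at least $\frac75$. Any other
terminal has an odd number of odd edges, so it pays at least
$\frac{7}{10}+\frac12=\frac65$.

Suppose that an equation $x+y+z=b$ has no broken terminal, and add up the
numbers of odd edges at its $4-b$ terminals. The sum is congruent to $b$ modulo
$2$, and it counts each odd clique edge twice. Hence the bits on the three
outputs entering the gadget sum to $b$ modulo $2$.

\emph{The assignment.} Let $\beta$ be the total number of bad switches and
$\gamma$ the number of broken terminals. Summing the payments gives
$T\ge L+\beta+\gamma/5$. Set each variable to a bit carried by the largest
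number of its outputs. By Lemma~\ref{lem:amp}, at most $5\beta$ outputs in all
disagree with their variable. An equation with no such output and no broken
terminal is satisfied, by the previous paragraph. So at most
$5\beta+\gamma\le5(T-L)$ equations are violated. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Fix $\delta\in(0,\frac{1}{30})$ and an integer $p\ge3$. Take a system from
Theorem~\ref{thm:hastad} and repeat every equation $R$ times, where
$R\ge\max(d_0,3/\delta)$ is an even constant. This does not change the fraction
of equations that an assignment violates. Let the new system $I$ have $m$
equations and $n$ variables. Each $d(x)$ is even and lies between $R$ and $RB$,
so $n\le3m/R\le\delta m$. The amplifiers have constant size and can be found by
exhaustive search. Hence $G_p$ and $L$ can be computed in deterministic
polynomial time.

If some assignment violates at most $\delta m$ equations, then
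Lemmata~\ref{lem:forced} and~\ref{lem:easy} give
\[
\OPT(G_p)\le L+2\delta m.
\]
If every assignment violates at least $(\frac12-\delta)m$ equations, then
Lemmata~\ref{lem:forced} and~\ref{lem:hard} give
\[
\OPT(G_p)\ge(1-2/p)\bigl(L+(0.1-\delta)m\bigr).
\]
Since $0.1-\delta>2\delta$, the ratio of the second bound to the first
decreases as $L$ grows. As $L\le18.3m$, this ratio is at least
\[
(1-2/p)\,\frac{18.4-\delta}{18.3+2\delta},
\]
which exceeds $\frac{184}{183}-\epsilon$ for small $\delta$ and large $p$. A
$(\frac{184}{183}-\epsilon)$-approximation algorithm, run on the shortest-path
metric of $G_p$, would then distinguish the two cases. \qed
\end{proof}

\section{Conclusions}

Lampis's bound follows from H\aa stad's theorem by one union bound and a parity
count at two small gadgets. We chose the constants to keep the calculations
short. In particular, the factor $5$ in Lemma~\ref{lem:amp} comes from rough
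estimates, and the ratio of checkers to contacts has not been optimized. It
would be interesting to know whether a sharper count, with the same two
gadgets, can improve on the bound $\frac{111}{110}$ of \cite{NRT}.

\begin{thebibliography}{15}

\bibitem{BK01}
P.~Berman and M.~Karpinski.
Efficient amplifiers and bounded degree optimization.
\emph{ECCC}, 8(53), 2001.

\bibitem{BK03}
P.~Berman and M.~Karpinski.
Improved approximation lower bounds on small occurrence optimization.
\emph{ECCC}, 10(8), 2003.

\bibitem{Bol}
B.~Bollob\'as.
The isoperimetric number of random regular graphs.
\emph{European J. Combin.}, 9(3):241--244, 1988.

\bibitem{CC03}
M.~Chleb\'ik and J.~Chleb\'ikov\'a.
Approximation hardness for small occurrence instances of NP-hard problems.
In \emph{CIAC}, pages 152--164, 2003.

\bibitem{CC19}
M.~Chleb\'ik and J.~Chleb\'ikov\'a.
Approximation hardness of Travelling Salesman via weighted amplifiers.
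In \emph{COCOON}, LNCS 11653, pages 115--127, 2019.

\bibitem{Chr}
N.~Christofides.
Worst-case analysis of a new heuristic for the travelling salesman problem.
Technical report, Carnegie Mellon University, 1976.

\bibitem{Eng}
L.~Engebretsen.
An explicit lower bound for TSP with distances one and two.
\emph{Algorithmica}, 35(4):301--318, 2003.

\bibitem{Has}
J.~H\aa stad.
Some optimal inapproximability results.
\emph{J. ACM}, 48(4):798--859, 2001.

\bibitem{KKO}
A.~R. Karlin, N.~Klein, and S.~Oveis Gharan.
A (slightly) improved approximation algorithm for metric TSP.
In \emph{STOC}, pages 32--45, 2021.

\bibitem{KLS}
M.~Karpinski, M.~Lampis, and R.~Schmied.
New inapproximability bounds for TSP.
\emph{J. Comput. Syst. Sci.}, 81(8):1665--1677, 2015. arXiv:1303.6437.

\bibitem{Lam}
M.~Lampis.
Improved inapproximability for TSP.
\emph{Theory of Computing}, 10(9):217--236, 2014. arXiv:1206.2497.

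\bibitem{NRT}
A.~Nagda, P.~Raghavan, and A.~Thakurta.
Reinforced generation of combinatorial structures: Hardness of approximation.
arXiv:2509.18057, 2025.

\bibitem{PV}
C.~H. Papadimitriou and S.~Vempala.
On the approximability of the traveling salesman problem.
\emph{Combinatorica}, 26(1):101--120, 2006.

\bibitem{PY}
C.~H. Papadimitriou and M.~Yannakakis.
The traveling salesman problem with distances one and two.
\emph{Math. Oper. Res.}, 18(1):1--11, 1993.

\bibitem{Pin}
M.~S. Pinsker.
On the complexity of a concentrator.
In \emph{7th International Teletraffic Congress}, 1973.

\end{thebibliography}

\end{document}
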